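# Real Lagrangians and Lagrangian tori: toric manifolds, degenerate intersections and averages

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $T^n\subset\mathbb{CP}^n$ be the Clifford torus. We normalize the Fubini–Study metric so that a line has area $\pi$.

### Known results

Alston [A] proved that $HF(\mathbb{RP}^n,T^n)$ has rank $2^{(n+1)/2}$ for odd $n$. Alston and Amorim [AA] extended the resulting bound to all $n$:
$$\#(\phi(T^n)\cap\mathbb{RP}^n)\ge 2^{\lceil n/2\rceil}$$
for Hamiltonian $\phi$, provided the intersection is transverse. Dimitroglou Rizell and Evans [DE] observed that this is optimal. For a general monotone toric manifold, [AA] shows that the real locus and the monotone fibre cannot be disjoined. Numerical bounds for special families are in [AA] and [AM].

Alston's application was to Oh's conjecture [O2] that $T^n$ minimizes volume in its Hamiltonian isotopy class. This is a statement about the *average* intersection number. For a Lagrangian surface $L\subset\mathbb{CP}^2$,
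$$\overline N(L):=\int_{PU(3)}\#(L\cap U\cdot\mathbb{RP}^2)\,dU=\frac{3}{2\pi}\operatorname{Area}(L).$$
The conjectured minimum area is
$$A_0=\operatorname{Area}(T^2)=\frac{4\pi^2}{3\sqrt3}=7.5976\ldots$$
The best known lower bound is Goldstein's $4\pi/\sqrt3=7.2551\ldots$ [Gol]. It is also the best known bound for the Chekanov and Vianna tori, and [DE, §3] asks whether Chekanov-type tori must have larger area than $T^2$.

### New results

The first theorem extends the bound from $\mathbb{CP}^n$ to all monotone toric manifolds.

**Theorem 1.** *Let $X$ be a compact monotone toric manifold of complex dimension $n$, with real locus $R$ and monotone fibre $L$. If $\phi$ is Hamiltonian and $\phi(L)$ is transverse to $R$, then*
$$\#(\phi(L)\cap R)\ge 2^{\lceil n/2\rceil}.$$
*The same holds for any fibre of a Fano toric manifold whose potential has a critical point over $\overline{\mathbb F}_2$.*

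The second finds the exact minimum in $\mathbb{CP}^n$ when transversality is dropped. Gong [Gon] solved the analogous problem for two Clifford tori in $\mathbb{CP}^2$.

**Theorem 2.** *The minimum of $\#(\phi(T^n)\cap\mathbb{RP}^n)$ over all Hamiltonian $\phi$ is $1$ for even $n$ and $2$ for odd $n$.*

The last two concern averages in $\mathbb{CP}^2$. Write $\operatorname{sys}(L)$ for the length of a shortest noncontractible loop on $L$.

**Theorem 3.** *Let $L\subset\mathbb{CP}^2$ be Hamiltonian isotopic to $T^2$.*

*(a) The sharp inequality $\operatorname{Area}(L)\ge A_0$, equivalently $\overline N(L)\ge 2\pi/\sqrt3$, holds whenever $\operatorname{sys}(L)$ lies outside the interval $(1.56,\ 2\pi\sqrt2/3)$. Here $2\pi\sqrt2/3=2.96\ldots$*

*(b) The sharp inequality holds if the isotopy keeps the torus in the region $\{\min_j|z_j|^2\ge |z|^2/9\}$. No bound on derivatives is needed.*

*(c) In all cases $\operatorname{Area}(L)>7.3$.*

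**Theorem 4.** *Let $a\le b\le c$ be positive integers with $a^2+b^2+c^2=3abc$ and $c>1$. If $L$ is Hamiltonian isotopic to Vianna's torus $T(a^2,b^2,c^2)$, then*
$$\operatorname{Area}(L)\ \ge\ \frac{4\pi c}{3ab}\ \ge\ \frac{8\pi}{3}\ >\ A_0 .$$
*In particular $\overline N(L)\ge4$.*

The Chekanov torus is $T(1,1,4)$, so Theorem 4 answers the question in [DE] affirmatively. Theorem 3 does not settle Oh's conjecture in $\mathbb{CP}^2$: when the systole lies in the stated interval, I obtain only (c).

## 2. Proof of Theorem 1

Let the moment polytope have inward normals $v_j\in\mathbb Z^n$, and let $E_j$ be the areas of the corresponding Maslov 2 discs on $L$. Let $\Lambda$ be the Novikov field over $\overline{\mathbb F}_2$, with variable $q$. For $\rho\in(\overline{\mathbb F}_2^{\,*})^n$ the potential is
$$W(\rho)=\sum_j\rho^{v_j}q^{E_j}.$$
The point $\rho$ is *critical* if $\sum_jv_j\rho^{v_j}q^{E_j}=0$ in $\Lambda^n$. We use two results of Alston and Amorim.

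* The monotone fibre has a critical point [AA, Corollary 1.4].
* If $X$ is Fano and $W(\rho)=0$, then $HF(R,(L,\rho))$ is defined and Hamiltonian invariant. It is the homology of multiplication by
$$\delta=\sum_j\sqrt{\rho^{v_j}}\,q^{E_j/2}\,g^{v_j}$$
on $\mathcal A_n=\Lambda[g_1,\dots,g_n]/(g_i^2-1)$ [AA, Theorem 4.3].

Put $x_i=1+g_i$. Then $\mathcal A_n=\Lambda[x_1,\dots,x_n]/(x_i^2)$, and every element of the maximal ideal $\mathfrak m$ has square zero. For $\epsilon\in\mathfrak m$, let $h(\epsilon)=2^n-2\operatorname{rank}\epsilon$ be the dimension of the homology of multiplication by $\epsilon$.

**Lemma 5.** *If $\epsilon\in\mathfrak m^2$, then $h(\epsilon)\ge2^{\lceil n/2\rceil}$.*

*Proof.* We use induction on $n$. For $n\le1$ we have $\epsilon=0$ and the claim holds.

Let $n\ge2$. The rank is maximal on a nonempty Zariski open subset of the vector space $\mathfrak m^2$. Since $\Lambda$ is infinite, this subset contains an element with nonzero $x_1x_2$-coefficient. It therefore suffices to treat such elements.

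Let $\mathcal A'$ be the subalgebra generated by $x_3,\dots,x_n$, with maximal ideal $\mathfrak m'$. Write
$$\epsilon=ux_1x_2+ax_1+bx_2+c,$$
where $u\in\mathcal A'$ is a unit, $a,b\in\mathfrak m'$ and $c\in\mathfrak m'^2$. Put $y_1=ux_1+b$ and $y_2=x_2+u^{-1}a$. Then
$$\mathcal A_n=\Lambda[y_1,y_2]/(y_1^2,y_2^2)\otimes\mathcal A',\qquad \epsilon=y_1y_2+\epsilon',\qquad \epsilon'=c+u^{-1}ab\in\mathfrak m'^2 .$$
Multiplication by $y_1y_2$ on the first factor has two-dimensional homology. By the Künneth formula, $h(\epsilon)=2h(\epsilon')\ge2^{\lceil n/2\rceil}$. ∎

Now let $\rho$ be critical. Modulo $\mathfrak m^2$ we have $g^{v}\equiv1+\sum_iv^ix_i$. Hence the square of the $x_i$-coefficient of $\delta$ is $\sum_jv_j^i\rho^{v_j}q^{E_j}=0$. So
$$\delta=\sqrt{W(\rho)}+\epsilon,\qquad\epsilon\in\mathfrak m^2 .$$

Following the product trick of Abreu and Macarini used in [AA], consider $R\times R$ and $(L\times L,(\rho,\rho))$ in $X\times X$. The potential is $2W(\rho)=0$, and the differential is
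$$\delta\otimes1+1\otimes\delta=\epsilon\otimes1+1\otimes\epsilon .$$
Its homology has dimension $h(\epsilon)^2$. Invariance under $\phi\times\phi$ gives $\#(\phi(L)\cap R)^2\ge h(\epsilon)^2$, and Lemma 5 finishes the proof. ∎

## 3. Proof of Theorem 2

**Examples.** For odd $N$, put $\mathbf 1=(1,\dots,1)$ and
$$V_N=\{s\mathbf 1+iu:\ s\in\mathbb R,\ u\in\mathbb R^N,\ \textstyle\sum_j u_j=0\}.$$
This is the image of $\mathbb R^N$ under the unitary map that fixes $\mathbf 1$ and multiplies $\mathbf 1^\perp$ by $i$. If all coordinates of $s\mathbf 1+iu$ have the same modulus, then all $|u_j|$ are equal. Since $N$ is odd and $\sum u_j=0$, this forces $u=0$.

For even $n$, the image of $V_{n+1}$ in $\mathbb{CP}^n$ therefore meets $T^n$ only in $[1:\dots:1]$. For odd $n$, the image of $V_n\oplus\mathbb R$ meets $T^n$ exactly in the two points $[1:\dots:1:\pm1]$. Both are unitary, hence Hamiltonian, images of $\mathbb{RP}^n$.

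**Lower bounds.** The intersection is nonempty by Theorem 1. Suppose that $n$ is odd and that $L=\phi(T^n)$ meets $R=\mathbb{RP}^n$ in a single point $p$. For $n=1$ this is impossible, because both circles bisect the area of the sphere. So let $n\ge3$.

Choose Hamiltonian perturbations $R_\nu\to R$ transverse to $L$, and regular almost complex structures $J_\nu$ converging smoothly to the standard one. All points of $L\cap R_\nu$ tend to $p$.

For each such point fix short arcs in $L$ and in $R_\nu$ to base points near $p$. These close every Floer strip up to an annulus with boundary on $L$ and $R_\nu$, changing its area by $o(1)$. Discs on $L$ have area in $\frac{\pi}{n+1}\mathbb Z$, and discs on $R_\nu$ have area in $\frac\pi2\mathbb Z$. Since $n+1$ is even, the annulus has area $k\pi/(n+1)$ with $k\in\mathbb Z$. For large $\nu$ we have $k\ge0$.

Let $S=\mathbb F_2[H_1(L;\mathbb Z)]$. Weight each rigid strip by $q^k$ and by the class of its closed-up boundary on $L$. This gives the Floer operator $d=\sum_{k\ge0}q^kd_k$, where each $d_k$ is a matrix over $S$.

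The Lagrangian $R_\nu$ bounds no Maslov 2 discs. The torus $L$ has disc count one in each of $n+1$ classes, and these have distinct boundaries [C]. The disc bubbling formula [O1] gives $d^2=qW\cdot\mathrm{id}$, where $W\in S$ is a sum of $n+1$ distinct monomials. Thus
$$d_0^2=0,\qquad d_0d_1+d_1d_0=W\cdot\mathrm{id}.\tag{1}$$

Strips with $k=0$ have energy tending to zero. By the mean value inequality, their derivatives tend to zero uniformly. Every segment across such a strip is then a short path from $R_\nu$ to $L$, so it lies near $p$. For large $\nu$ the boundary classes of these strips are therefore trivial, and $d_0$ has entries in $\mathbb F_2$.

It follows that the homology of $d_0$ is a free $S$-module. By (1) it is annihilated by $W\ne0$, so it vanishes. Hence the rank of $d_0$ is half the number of generators.

Now send every monomial of $S$ to $1$. Then $d$ becomes the usual Floer differential over $\mathbb F_2((q))$. Its rank is at least that of $d_0$, so its homology vanishes. This contradicts [A, Theorems 1.1 and 6.1]. ∎

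## 4. Random lines and the proof of Theorem 4

From now on we work in $\mathbb{CP}^2$. The Hermitian product is linear in its first argument. Let $\xi$ be a standard complex Gaussian vector in $\mathbb C^3$, and let $\ell=\{[z]:\langle z,\xi\rangle=0\}$ be the corresponding random line.

For a Lagrangian surface $L$ and a smooth 2-chain $D$, the Crofton formulas [H] read
$$\mathbb E\,\#(L\cap\ell)=\frac{\operatorname{Area}(L)}{2\pi},\qquad \mathbb E\,[D\cdot\ell]=\frac{\omega(D)}{\pi}.\tag{2}$$
The constants can be checked on $\mathbb{RP}^2$ and on a line. A Lagrangian torus is null-homologous, so $\#(L\cap\ell)$ is almost surely even. Therefore
$$\operatorname{Area}(L)\ge4\pi\,\mathbb P(\ell\cap L\ne\emptyset).\tag{3}$$

A line disjoint from $L$ has a well-defined intersection number with each class in $H_2(\mathbb{CP}^2,L)$.

**Lemma 6.** *Let $L$ be a monotone Lagrangian torus, and let $\beta$ be a Maslov 2 class with nonzero disc count. Then $\beta\cdot\ell\ge0$ for every line $\ell$ disjoint from $L$, and*
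$$\mathbb E\big[(\beta\cdot\ell)\,\mathbf 1_{\ell\cap L=\emptyset}\big]\le\tfrac13 .$$

*Proof.* The class $\beta$ has area $\pi/3$, the least positive area of a class, so no bubbling can occur. The count is independent of the generic almost complex structure. By Gromov compactness, $\beta$ is represented by a disc $D$ that is holomorphic for the standard structure.

Positivity of intersections gives $D\cdot\ell\ge0$ for every line missing $\partial D$, whether or not that line meets $L$. Almost every line misses $\partial D$, and $\mathbb E[D\cdot\ell]=1/3$ by (2). ∎

**Proof of Theorem 4.** By [V, §4], the torus $T(a^2,b^2,c^2)$ is monotone and has Maslov 2 classes $\beta_1,\beta_2,\beta_3$ with nonzero counts such that
$$a^2\partial\beta_1+b^2\partial\beta_2+c^2\partial\beta_3=0 .$$
The same is then true of $L$. The class $a^2\beta_1+b^2\beta_2+c^2\beta_3$ has zero boundary and area $\pi abc$, so it is $abc$ times the class of a line. If $\ell$ misses $L$, the integers $k_i=\beta_i\cdot\ell\ge0$ therefore satisfy
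$$a^2k_1+b^2k_2+c^2k_3=abc .$$
Since $3abc=a^2+b^2+c^2<3c^2$, we must have $k_3=0$. Lemma 6 now gives
$$abc\;\mathbb P(\ell\cap L=\emptyset)\le\frac{a^2+b^2}{3}=abc-\frac{c^2}{3}.$$
By (3), $\operatorname{Area}(L)\ge4\pi c/(3ab)$.

It remains to check that $c\ge2ab$. If $b=1$, the triple is $(1,1,2)$. Otherwise the polynomial $t^2-3abt+a^2+b^2$, whose roots are $c$ and $3ab-c$, is negative at $t=b$. Hence $3ab-c<b\le ab$. ∎

## 5. A variance inequality

The next lemma is a projective relative of the Banchoff–Pohl inequality [BP]. Its proof uses the Wiener chaos expansion of a logarithm, as in [ST].

Let $\Gamma\subset\mathbb R^d$ be a lattice, and write $\operatorname{av}$ for the mean over $\mathbb R^d/\Gamma$. Let $z:\mathbb R^d\to S^5$ be a smooth map such that:

* $z(x+\eta)=\chi(\eta)z(x)$ for all $\eta\in\Gamma$, where $\chi$ is a unitary character;
* $z,\partial_1z,\dots,\partial_dz$ are Hermitian orthogonal, and all the $\partial_jz$ have the same length $\lambda(x)$.

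Put $g(x)=\langle z(x),\xi\rangle$, and define random vectors in $\mathbb R^d$ by
$$f=\operatorname{av}\operatorname{Im}(\nabla g/g),\qquad f^{(1)}=\operatorname{av}\operatorname{Im}(\bar g\,\nabla g).$$

**Lemma 7.** *We have $\mathbb Ef=0$, and*

*(i)* $\ \mathbb E|f|^2\le\operatorname{av}\lambda^2$;

*(ii)* $\ \mathbb E|f|^2-\mathbb E|f^{(1)}|^2\le\operatorname{av}_x\operatorname{av}_y\lambda(x)^2|\langle z(x),z(y)\rangle|^2$;

*(iii)* $\ \mathbb E(f^{(1)}_j)^2\le\frac34\,\mathbb Ef_j^2$ *for each $j$.*

*Proof.* Let $\mathsf L_k$ be the Laguerre polynomials. We use two standard facts about unit vectors $z,z'$. First, the Wiener chaos expansion of the logarithm is
$$\log|\langle z,\xi\rangle|^2=\text{const}-\sum_{k\ge1}\frac1k\,\mathsf L_k(|\langle z,\xi\rangle|^2).$$
Second,
$$\mathbb E\big[\mathsf L_k(|\langle z,\xi\rangle|^2)\,\mathsf L_k(|\langle z',\xi\rangle|^2)\big]=|\langle z,z'\rangle|^{2k}.$$

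Let $D_j$ denote differentiation at $z(x)$ in the direction $-i\partial_jz$, which is tangent to $S^5$. Then
$$D_j\log|g|^2=2\operatorname{Im}(\partial_jg/g).$$
This differentiation is valid in $L^{3/2}$, because $1/|g|\in L^p$ for all $p<2$. Chaos projections are continuous on $L^{3/2}$. So $\mathbb Ef=0$, and the remaining chaos components of $f_j$ are
$$f_j^{(k)}=-\frac1{2k}\operatorname{av}D_j\mathsf L_k(|g|^2).$$
For $k=1$ this agrees with the definition of $f^{(1)}$ above.

Put $r=\langle z(x),z(y)\rangle$. Differentiating $r^k\bar r^k$ gives
$$D_j^xD_j^y|r|^{2k}=\partial_{x_j}\partial_{y_j}|r|^{2k}-4k^2|r|^{2k-2}\operatorname{Re}\big(\partial_{x_j}r\;\overline{\partial_{y_j}r}\big).$$
The first term on the right has mean zero, since $|r|$ is periodic. Bessel's inequality gives $|\nabla_xr|^2\le\lambda(x)^2(1-|r|^2)$. Using the symmetry between $x$ and $y$, we obtain
$$\begin{aligned}\mathbb E|f^{(k)}|^2&=-\operatorname{av}_x\operatorname{av}_y|r|^{2k-2}\operatorname{Re}\big(\nabla_xr\cdot\overline{\nabla_yr}\big)\\&\le\operatorname{av}_x\operatorname{av}_y\lambda(x)^2\,|r|^{2k-2}(1-|r|^2).\end{aligned}$$
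These bounds telescope. An $L^{3/2}$ function is determined by its chaos components, so $f\in L^2$. Summing over $k\ge1$ gives (i), and summing over $k\ge2$ gives (ii).

For (iii), note that $f_j$ and $\hat f=f_j^{(1)}/|\xi|^2$ depend only on $\xi/|\xi|$, which is independent of $|\xi|$. Since $\mathbb E|\xi|^2=3$ and $\mathbb E|\xi|^4=12$,
$$\|f_j^{(1)}\|_2^2=\mathbb E[f_jf_j^{(1)}]=3\,\mathbb E[f_j\hat f]\le\frac{3}{\sqrt{12}}\,\|f_j\|_2\,\|f_j^{(1)}\|_2 .\qquad∎$$

## 6. Proof of Theorem 3

### Lines and loops

By [C], $H_2(\mathbb{CP}^2,L)$ has a basis of Maslov 2 classes $\beta_1,\beta_2,\beta_3$ with nonzero counts, whose sum is the class of a line. By Lemma 6, a line missing $L$ has intersection number $1$ with one $\beta_i$ and $0$ with the other two. Call such a line *of type $i$*, and let $p_i$ be the probability of type $i$. Lemma 6 and (3) give
$$p_i\le\tfrac13,\qquad \operatorname{Area}(L)\ge4\pi(1-p_1-p_2-p_3).\tag{4}$$

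Let $\gamma$ be an immersed loop on $L$ of length $\sigma$, bounding a disc $D$ in the class $\sum m_j\beta_j$. Let $z(t)$, $0\le t\le2\pi$, be a constant-speed horizontal lift of $\gamma$ to $S^5$, and put $g=\langle z,\xi\rangle$. Comparing $z$ with a lift that extends over $D$ gives, almost surely,
$$w_\gamma:=\frac1{2\pi}\int_0^{2\pi}\operatorname{Im}\frac{g'}{g}\,dt=D\cdot\ell-\frac{\omega(D)}\pi=D\cdot\ell-\frac{m_1+m_2+m_3}{3}.\tag{5}$$
By Lemma 7 with $d=1$,
$$\mathbb Ew_\gamma=0,\qquad\mathbb Ew_\gamma^2\le(\sigma/2\pi)^2.\tag{6}$$

Call $\gamma$ *balanced* if $3$ divides $\sum m_j$. The balanced classes form a subgroup of index $3$ in $H_1(L)=\mathbb Z^3/(1,1,1)$.

**If $\gamma$ is not balanced,** we may reverse it if necessary so that $w_\gamma\in\mathbb Z-\frac13$. Then $(w_\gamma+\frac13)(w_\gamma-\frac23)\ge0$, so $\mathbb Ew_\gamma^2\ge\frac29$. By (6),
$$\sigma\ge\sigma_0:=2\pi\sqrt2/3 .\tag{7}$$

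**If $\gamma$ is balanced and noncontractible,** choose $D$ with $\sum m_j=0$. Then the horizontal lift closes up, and $w_\gamma=m_i$ on lines of type $i$. At least two of the $m_i$ are nonzero. By (6), the corresponding two probabilities sum to at most $(\sigma/2\pi)^2$. By (4),
$$\operatorname{Area}(L)\ge\frac{8\pi}3-\frac{\sigma^2}{\pi}.\tag{8}$$

### Proof of (a)

If $\operatorname{sys}(L)\ge\sigma_0$, Loewner's torus inequality [P] gives
$$\operatorname{Area}(L)\ge\tfrac{\sqrt3}2\operatorname{sys}(L)^2\ge\tfrac{\sqrt3}2\sigma_0^2=A_0 .$$
If $\operatorname{sys}(L)\le1.56$, a shortest loop is balanced by (7). Then (8) gives $\operatorname{Area}(L)>7.6>A_0$. ∎

### Proof of (b)

The isotopy avoids the coordinate lines, so $\{z_i=0\}$ has type $i$. For a balanced noncontractible loop, choose $i,j$ with $m_i-m_j\ge2$. Along the loop, $\arg(z_i/z_j)$ increases by at least $4\pi$. In the given region, with $|z|=1$,
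$$|d\arg(z_i/z_j)|^2=|z_i|^{-2}+|z_j|^{-2}\le18 .$$
So the loop has length at least $4\pi/\sqrt{18}=\sigma_0$. Together with (7), this gives $\operatorname{sys}(L)\ge\sigma_0$, and (a) applies. ∎

### Proof of (c)

Suppose $A=\operatorname{Area}(L)\le7.3$. By (4),
$$p_1+p_2+p_3\ge1-\frac{7.3}{4\pi}>0.419.\tag{9}$$

**Step 1: a weighted form of Goldstein's argument.** For a unit vector $e\in\mathbb C^3$, put
$$\alpha(e)=\frac1A\int_L|\langle z,e\rangle|^2\,dA ,$$
where $z$ is a unit representative of the point of $L$. We claim that
$$\alpha(e)<0.408\quad\text{for every unit vector }e.\tag{10}$$

For $x\in L$, let $P_x\in U(3)$ have as columns a unit lift of $x$ and the horizontal lifts of an orthonormal basis of $T_xL$. The elements of $PU(3)$ taking $y$ to $x$ are $P_x\operatorname{diag}(1,u)P_y^{-1}$ with $u\in U(2)$. The coarea computation behind the kinematic formula [H] gives, for continuous $\kappa$,
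$$\int\kappa(U)\,\#(L\cap UL)\,dU=\frac{3}{4\pi^2}\int_L\!\int_L\!\int_{U(2)}\kappa\big(P_x\operatorname{diag}(1,u)P_y^{-1}\big)\,d\nu(u)\,dA\,dA .$$
Here $\nu$ is the probability measure with density proportional to $|\det\operatorname{Im}u|$. The constant is fixed by the fact that two generic copies of $\mathbb{RP}^2$ meet in three points.

Take $\kappa(U)=3|\langle Ue,e'\rangle|^2$, which has mean $1$. Put $b=|\langle z(y),e\rangle|^2$ and $b'=|\langle z(x),e'\rangle|^2$. The measure $\nu$ is invariant under left and right multiplication by $O(2)$, which acts irreducibly on $\mathbb C^2$. So the inner integral equals
$$3\big(bb'+\tfrac12(1-b)(1-b')\big)=1+\tfrac92(b-\tfrac13)(b'-\tfrac13).$$
By [C], $\#(L\cap UL)\ge4$ for almost every $U$. Hence
$$4\le\frac{3A^2}{4\pi^2}\Big(1+\tfrac92\big(\alpha(e)-\tfrac13\big)\big(\alpha(e')-\tfrac13\big)\Big).$$

The Hermitian form $\alpha$ has trace $1$. If its largest eigenvalue is $\frac13+\varepsilon$, then its smallest is at most $\frac13-\frac\varepsilon2$. Taking $e,e'$ to be the corresponding eigenvectors gives $4\le4.0496\,(1-\frac94\varepsilon^2)$. Thus $\varepsilon<0.074$, which proves (10).

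**Step 2: conformal coordinates.** Choose a conformal diffeomorphism $\mathbb R^2/\Gamma\to L$, with coordinates $(t,s)$ and conformal factor $\lambda$. Normalize it so that $\gamma=(2\pi,0)$ is a shortest nonzero vector of $\Gamma$. Complete $\gamma$ to a basis by $\eta=(\tau,h)$ with $|\tau|\le\pi$ and $h>0$. Then $h\ge\sqrt3\,\pi$. With $v=\operatorname{av}\lambda^2$ we have $A=2\pi hv$, so $A<A_0$ gives $v<\frac29$.

The straight loops in the class $\gamma$ have mean length at most $2\pi\sqrt v<\sigma_0$. By (7), $\gamma$ is balanced, and therefore $\eta$ is not. Applying (7) to the straight loops in the class $\eta$ gives $v(h^2+\pi^2)\ge\sigma_0^2$, that is,
$$A^2\ge4\pi^4v\big(\tfrac89-v\big).$$
The right side is increasing for $v\le\frac29$, and it exceeds $7.3^2$ at $v=\frac15$. Hence
$$v<\tfrac15 .\tag{11}$$

The Hopf connection is flat over the Lagrangian $L$. So the parametrization has a horizontal lift $z:\mathbb R^2\to S^5$. Since the parametrization is conformal and Lagrangian, $z$ satisfies the hypotheses of Lemma 7. Let $f=(f_t,f_s)$ be the associated random vector.

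**Step 3: lower bounds on the variance.** If $\ell$ misses $L$, then $\operatorname{Im}(dg/g)$ is a smooth closed form on $L$. Its periods give
$$f\cdot\gamma=2\pi w_\gamma,\qquad f\cdot\eta=2\pi w_\eta .$$
Write $\gamma=\sum m_j\partial\beta_j$ with $\sum m_j=0$. Then $f_t=m_i$ on lines of type $i$.

If all three $m_i$ were nonzero, Lemma 7(i) would give $p_1+p_2+p_3\le v$, contradicting (9) and (11). So we may assume that $m_3=0$ and $m_1,m_2\neq0$. Then
$$\mathbb Ef_t^2\ge p_1+p_2 .\tag{12}$$

On lines of type 3 we have $f_t=0$. By (5), $f_s=2\pi w_\eta/h$ is constant on these lines, with modulus at least $2\pi/(3h)$. Since $\mathbb Ef_s=0$, the Cauchy–Schwarz inequality gives
$$\mathbb Ef_s^2\ge\Big(\frac{2\pi}{3h}\Big)^2\frac{p_3}{1-p_3}=\frac{16\pi^4v^2}{9A^2}\,\frac{p_3}{1-p_3}\ge3.24\,v^2\frac{p_3}{1-p_3}.\tag{13}$$

**Step 4: the first chaos component.** Expand $z=\sum_kc_ke^{i(k_tt+k_ss)}$ with $c_k\in\mathbb C^3$. Every $k_t$ is an integer, because the lift of $\gamma$ closes up. We have
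$$f_t^{(1)}=\xi^*Q\xi,\qquad Q=\sum_kk_t\,c_kc_k^* .$$
Horizontality gives $\operatorname{tr}Q=0$, so $\mathbb E(f_t^{(1)})^2=\operatorname{tr}Q^2$.

Split $Q=Q_+-Q_-$ according to the sign of $k_t$. Both parts are positive semidefinite, and they have the common trace
$$\tfrac12\sum_k|k_t||c_k|^2\le\tfrac12\sum_kk_t^2|c_k|^2=\tfrac v2 .$$
Therefore
$$\mathbb E(f_t^{(1)})^2\le\operatorname{tr}Q_+^2+\operatorname{tr}Q_-^2\le\tfrac12v^2.\tag{14}$$

**Step 5: conclusion.** By (10), the right side of Lemma 7(ii) is at most $0.408\,v$. Applying Lemma 7(iii) to $f_s$, we get
$$\mathbb Ef_t^2-\mathbb E(f_t^{(1)})^2+\tfrac14\,\mathbb Ef_s^2\le0.408\,v .$$
Substituting (12), (13) and (14) gives
$$p_1+p_2+p_3\le p_3-0.81\,v^2\frac{p_3}{1-p_3}+0.408\,v+\tfrac12v^2 .$$
For $v<\frac15$, the right side is increasing in $p_3\in[0,\frac13]$. By (4) and (11),
$$p_1+p_2+p_3\le\tfrac13+0.408\,v+0.095\,v^2<0.4188 .$$
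This contradicts (9). ∎
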